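\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact laws for surface morphology anisotropy\\ in a solid-on-solid model of epitaxial film growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the solid-on-solid model of Malarz and Maksymowicz suggested that antisymmetric binding, $J_x=-J_y$, produces antisymmetric height correlations, $g_x=-g_y$. We prove that this law holds to leading order, both for weak binding and for high diffusion barriers, but that it is never exact: for every nonzero binding and finite barrier it can hold only at isolated coverages. For weak binding its leading correction is $g_x+g_y=C(V)\varepsilon^2$, where $\varepsilon=g_x-g_y$ and $C(V)>0$ is explicit. We obtain the correlation function to first order in the binding energies in closed form, with an error bound uniform in the lattice size. For repulsion along one axis and no barrier, we also prove that the width grows linearly and that $\varepsilon$ converges as the film thickens.
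\end{abstract}

\noindent{\it Keywords}: Surface morphology and roughness; Surface diffusion; Anisotropy; Exact results

\section{Introduction}

A growing surface need not look the same in all directions. Atoms may bind more strongly along one crystal axis, or move more easily along it, and the film records the difference in its ridges and terraces \cite{levi}. Malarz and Maksymowicz studied this effect by simulating a solid-on-solid model with one-step relaxation \cite{mm1,mm2}. They tabulated the anisotropy, reported antisymmetric correlations for antisymmetric binding, and observed that the anisotropy saturates with coverage. In this paper we treat their model analytically.

Later studies of anisotropy in this model and its variants were also numerical \cite{sub,kost}, and we know of no formula for its correlations. The closest theory is of two kinds. Scaling arguments show that random deposition, mixed with a small fraction $p$ of relaxing particles, crosses over to correlated growth after a time of order $p^{-2}$ \cite{bl,reis}. There are also rigorous results for finite one-dimensional chains in which the growth rate of a column depends only on its number of higher neighbors \cite{ams,ez}. In particular, Ezanno \cite{ez} proved that such a chain freezes into a comb when peaks grow faster than holes. Neither approach gives the two-dimensional correlations considered here.

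The columns $h_r$ stand on a periodic $L\times L$ lattice with $20\le L\le\infty$, and the substrate is initially flat. The case $L=\infty$ is the usual limit of finite lattices \cite{lig}. For $a=x,y$, let $n_a(r)$ count the neighbors $r\pm e_a$ that are higher than $r$, and let $\bar n_a(r)$ count those that are at least as high. In units of $kT$, a particle placed on column $r$ has energy and weight
\[
E_r=\sum_a\,[J_an_a(r)+S_a\bar n_a(r)],\qquad w_r=e^{-E_r}.
\]
Here $J_a$ is the in-plane binding and $S_a$ the binding to the underlying layer. The diffusion barriers $0\le V_a<\infty$ enter through $v_a=e^{-V_a}$. Put $K(0)=1$, $K(\pm e_a)=v_a$, $K=0$ elsewhere, and $\kappa=1+2v_x+2v_y$. Particles arrive at each site $q$ at unit Poisson rate and settle at $r$ with probability proportional to $K(r-q)w_r$. Column $r$ therefore grows at the rate
\begin{equation}\label{rate}
c_r=1+b_r=\sum_q\frac{K(r-q)\,w_r}{Z_q},\qquad Z_q=\sum_{r'}K(r'-q)\,w_{r'} .
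\end{equation}
This rate is at most 5 and depends only on the 25 columns within lattice distance 3 of $r$. Conservation of mass gives $\av{c_r}=1$, so the time $t$ is the mean coverage. When the barriers are equal we write $V$ and $v$ for $V_a$ and $v_a$.

With $\tilde h=h-t$, the height-height correlation function is $G(s)=\av{\tilde h_0\tilde h_s}$. The brackets denote the ensemble average, which for $L=\infty$ equals the spatial average. As in Ref.~\cite{mm2}, we put
\[
\sigma^2=G(0),\qquad g_a=G(e_a)/G(0),\qquad \varepsilon=g_x-g_y,
\]
and call $\varepsilon$ the ellipticity. The symbol $\av{\cdot}_0$ refers to random deposition, $b=0$, in which the columns are independent Poisson processes.

\section{Results of Calculation and Discussion}

\subsection{Expansion around random deposition}

Equation (\ref{rate}) and the reflection symmetry of the lattice give
\begin{equation}\label{eom}
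\frac{dG(s)}{dt}=\delta_{s,0}+2\av{b_0\tilde h_s}.
\end{equation}
We solve this equation order by order. The following lemma controls the remainders and shows that the expansion parameter is $b\sqrt t$. Its method is adapted from cluster expansions for interacting diffusions \cite{mrz,rrr}.

\begin{lemma}\label{exp}
Let the rates depend analytically on a complex parameter $\zeta$ for $|\zeta|\le\zeta_0$, with $|b_r|\le C_0|\zeta|$. For $t\ge1$ and $|\zeta|\sqrt t\le c$, the quantities $G(s)/t$, $g_x$ and $g_y$ are convergent power series in $\zeta$, with $n$th coefficients bounded by $C^{n+1}t^{n/2}$. The constants $c,C>0$ depend only on $\zeta_0$ and $C_0$.
\end{lemma}

\begin{proof}
Let $L<\infty$. By Girsanov's formula for counting processes \cite{bre},
\begin{equation}\label{gir}
G(s)=\Big\langle \tilde h_0\tilde h_s\prod_rD_r\Big\rangle_0,\qquad
D_r=e^{-\int_0^tb_r\,d\tau}\prod_{\text{jumps }\tau\text{ of }h_r}\big[1+b_r(h(\tau^-))\big].
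\end{equation}
The right side is analytic in $\zeta$. We show that it is $O(t)$ when $\alpha=C_0|\zeta|\sqrt t$ is below a small constant.

Put $\phi_r=D_r-1$. As a function of time $\tau\le t$, this is a martingale with jumps $y=(1+\phi_r)b_r$ at unit rate, and $|b_r|\le\alpha/\sqrt t$. For $p=26$, Taylor's formula and Young's inequality give
\[
\frac{d}{d\tau}\av{|\phi_r|^p}_0\le C\av{|\phi_r|^{p-2}|y|^2+|y|^p}_0\le\frac{C'}{t}\big(\av{|\phi_r|^p}_0+\alpha^p\big).
\]
Gronwall's inequality then yields $\|\phi_r\|_{26}\le C\alpha$.

No two columns jump together, so $\prod_{r\in\Omega}D_r$ is a martingale of mean one for every set $\Omega$ of sites. By inclusion--exclusion, $\phi_\Omega=\prod_{r\in\Omega}\phi_r$ has mean zero for every nonempty $\Omega$. Now expand $\prod_rD_r=\sum_\Omega\phi_\Omega$ in (\ref{gir}), and call two sites linked if their distance is at most 6. Suppose some linked component of $\Omega$ has no site within distance 3 of $\{0,s\}$. Its factor is then independent of all the others, and the term vanishes.

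For the remaining terms we use Finner's inequality \cite{fin}: if each of a family of independent variables enters at most $p$ of the functions $X_i$, then $\av{\prod_i|X_i|}\le\prod_i\|X_i\|_p$. Each column enters at most 25 of the $\phi_r$, and possibly the factor $\tilde h_0\tilde h_s$, whose norm $\|\cdot\|_{26}$ is at most $Ct$. Hence each term is bounded by $Ct\,(C\alpha)^{|\Omega|}$.

A site is linked to 84 others, so it lies in at most $(84e)^n$ linked sets of size $n$. Every component must contain one of at most 50 given sites. Therefore
\[
|G(s)|\le Ct\Big[1+\sum_{n\ge1}(84e\,C\alpha)^n\Big]^{50}=O(t).
\]
Cauchy's estimates bound the coefficients of $G(s)/t$. On a smaller disc $|G(0)/t-1|\le1/2$, which gives the claim for $g_a$. The bounds do not depend on $L$, and Vitali's theorem extends them to $L=\infty$.
\end{proof}

There are two choices of $\zeta$. The first is the common scale $U=\max_a(|J_a|,|S_a|)$ of the binding energies. With the convolution operators $P=K/\kappa$ and $M=1-P^2$, linearizing (\ref{rate}) gives
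\begin{equation}\label{lin}
b_r=-(ME)_r+O(U^2),
\end{equation}
uniformly in the barriers. The second is $\zeta=v$, for equal barriers and fixed binding of any strength. Then
\begin{equation}\label{sinh}
b_r=2v\sum_{r':\,|r'-r|=1}\sinh(E_{r'}-E_r)+O(v^2).
\end{equation}

Below, error terms in $U^2t$, $J^2t$ or $v^2t$ hold uniformly in $L$ and $t\ge1$, provided that this quantity is below a constant. For $v^2t$ the constants depend on the binding. Terms $o(1)$ vanish as $t\to\infty$ and do not depend on the expansion parameter.

\subsection{Anisotropic binding and barriers}

Let $p_j(t)=e^{-2t}I_j(2t)$, where $I_j$ is the modified Bessel function. This is the probability that $h_r-h_{r'}=j$ in random deposition. Define $f_j=t^{-1}\int_0^t\tau p_j(\tau)\,d\tau$. From $p_0'=2(p_1-p_0)$ and $(tp_1)'=2t(p_0-p_1)$ we get
\[
f_0=\frac t3(p_0+p_1)+\frac{p_1}6,\qquad f_1=\frac t3(p_0+p_1)-\frac{p_1}3 .
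\]
Both behave as $\sqrt t/(3\sqrt\pi)$ for large $t$. Put $\alpha_a=J_af_0+S_af_1$ and $\beta_a=J_af_1+S_af_0$.

\begin{theorem}\label{first}
Let $\rho(\pm e_a)=\alpha_a$, $\rho(0)=-2(\beta_x+\beta_y)$, and $\rho=0$ elsewhere. Then
\[
G(s)/t=\delta_{s,0}-2(M\rho)(s)+O(U^2t).
\]
In particular,
\begin{multline}\label{gx}
g_x=-\frac2{\kappa^2}\big[\alpha_x(4v_x+4v_y+v_x^2+2v_y^2+8v_xv_y)\\
-4\alpha_yv_xv_y+4(\beta_x+\beta_y)v_x\big]+O(U^2t),
\end{multline}
and $g_y$ follows by exchanging the axes. For equal barriers,
\begin{equation}\label{eps}
\varepsilon=-\frac{2v(8+15v)}{(1+4v)^2}\big[(J_x-J_y)f_0+(S_x-S_y)f_1\big]+O(U^2t).
\end{equation}
\end{theorem}

\begin{proof}
A Poisson variable $N$ of mean $t$ satisfies
\begin{equation}\label{ibp}
\av{(N-t)F(N)}=t\av{F(N+1)-F(N)}.
\end{equation}
Applied to the indicators in $E_0$, this gives
\[
\av{E_0\tilde h_{\pm e_a}}_0=t(J_ap_0+S_ap_1),\qquad
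\av{E_0\tilde h_0}_0=-2t\sum_a(J_ap_1+S_ap_0).
\]
The covariance of $E_0$ with every other height vanishes. Insert (\ref{lin}) into (\ref{eom}), integrate, and bound the remainder by Lemma~\ref{exp}. Equations (\ref{gx}) and (\ref{eps}) follow from
\begin{gather*}
\kappa^2M(0,0)=4v_x+4v_y+2v_x^2+2v_y^2+8v_xv_y,\qquad \kappa^2M(1,0)=-2v_x,\\
\kappa^2M(2,0)=-v_x^2,\qquad \kappa^2M(1,1)=-2v_xv_y. \qedhere
\end{gather*}
\end{proof}

Table~\ref{tab} compares (\ref{eps}) with the published simulations at $t=10$, where $f_0=0.606$ and $f_1=0.562$. Nothing is fitted. We have not evaluated the constant in the error term, so the table is an independent check of the formula.

\begin{table}[ht]
\centering
\caption{Ellipticity at ten monolayers from Eq.~(\ref{eps}) and from Tables 1--3 of Ref.~\cite{mm2}. Binding energies not listed are zero.}\label{tab}
\begin{tabular}{c|cc|cc|cc}
\hline
 & \multicolumn{2}{c|}{$J_x=-0.25$} & \multicolumn{2}{c|}{$J_x=-J_y=-0.25$} & \multicolumn{2}{c}{$S_x=-0.25$}\\
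$V$ & Eq.~(\ref{eps}) & Ref.~\cite{mm2} & Eq.~(\ref{eps}) & Ref.~\cite{mm2} & Eq.~(\ref{eps}) & Ref.~\cite{mm2}\\
\hline
0&0.28&0.25&0.56&0.57&0.26&0.23\\
1&0.25&0.23&0.49&0.50&0.23&0.21\\
2&0.17&0.17&0.35&0.35&0.16&0.16\\
3&0.09&0.10&0.18&0.18&0.09&0.09\\
4&0.04&0.04&0.08&0.08&0.04&0.04\\
5&0.02&0.02&0.03&0.03&0.01&0.02\\
\hline
\end{tabular}
\end{table}

In the rest of the calculations $S_x=S_y=0$ and the barriers are equal. When the barrier is high, the binding need not be weak. Let $z=z(u)$ be the probability that a standard Gaussian variable exceeds $u$, and put $Q_a^\pm(z)=1-z+ze^{\pm J_a}$. Define
\begin{multline*}
\psi(J_x,J_y)=\frac2\pi\int_{-\infty}^\infty du\,e^{-u^2}\Big\{\sinh J_x\;Q_x^+(z)Q_x^-(z)\,[Q_y^+(z)Q_y^-(z)]^2\\
+(1-e^{-J_x})\,Q_y^-(z)^2\int_0^1e^{J_x\sgn(z'-z)}Q_x^+(z')Q_y^+(z')^2\,dz'\Big\}
\end{multline*}
and $\Psi(J_x,J_y)=\psi(J_x,J_y)-\psi(-J_x,-J_y)$. Both functions have the sign of $J_x$.

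\begin{theorem}\label{barrier}
For arbitrary $J_x$ and $J_y$,
\[
\varepsilon=-\tfrac23\,v\sqrt t\,\big[\Psi(J_x,J_y)-\Psi(J_y,J_x)+o(1)\big]+O(v^2t).
\]
If $J_xJ_y\le0$ and $J_x\ne J_y$, the leading term is nonzero and has the sign of $J_y-J_x$.
\end{theorem}

\begin{proof}
Insert (\ref{sinh}) into (\ref{eom}) and sum by parts. The bonds along $x$ contribute
\[
v\,\av{2\sinh(E_{e_x}-E_0)\;\ell\cdot\tilde h}_0
\]
to the first-order part of $d[G(e_x)-G(e_y)]/dt$. Here $\ell=+1$ at $\pm e_x$ and $e_x\pm e_y$, $\ell=-1$ at $0$, $2e_x$ and $\pm e_y$, and $\ell=0$ elsewhere.

By the central limit theorem and uniform integrability, the average divided by $\sqrt t$ converges to the same average over independent standard Gaussian heights. This limit is the derivative of $\av{2\sinh(E_{e_x}-E_0)}$ when the heights are shifted along $\ell$.

Of the seven height differences on which $E_{e_x}-E_0$ depends, the shift leaves the four along $y$ unchanged and moves the three along $x$ at speed 2. Each of these three contributes twice the mean jump at its tie, weighted by the tie density $e^{-u^2}du/2\pi$. Given $h_0=u$ and $h_{e_x}=u'$, with $z'=z(u')$, the mean of $e^{E_{e_x}-E_0}$ is
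\[
e^{J_x\sgn(z'-z)}\,Q_x^-(z)Q_y^-(z)^2\,Q_x^+(z')Q_y^+(z')^2 .
\]
At the central tie the first factor jumps by $-2\sinh J_x$. At the tie $h_{-e_x}=h_0$, the factor $Q_x^-(z)$ is replaced by its jump $e^{-J_x}-1$. For the full hyperbolic sine the two outer ties contribute equally, by reflection. Subtracting the terms with $(J_x,J_y)$ reversed in sign gives the total $-\Psi(J_x,J_y)$.

The bonds along $y$ give $+\Psi(J_y,J_x)$ in the same way. Integration over time and Lemma~\ref{exp} complete the proof.
\end{proof}

\subsection{Antisymmetric binding}

We now turn to the relation $g_x=-g_y$ reported in Ref.~\cite{mm2}.

\begin{theorem}\label{anti}
Let $J_x=-J_y=J\ne0$.

(a) The sum $g_x+g_y$ is $O(J^2t)$. For fixed $J$ of any size it is also $O(v^2t)$.

(b) More precisely,
\begin{equation}\label{second}
g_x+g_y=\Big[\frac{v^2\,W(v)}{2\pi(1+4v)^4}+o(1)\Big]J^2t+O(J^4t^2),
\end{equation}
where
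\begin{align*}
W(v)&=\Big(88\sqrt3-\frac{94\pi}3-48\Big)+\Big(40\pi-28\sqrt3+\frac{68}3\Big)v+\Big(\frac{14\pi}3+10\sqrt3+28\Big)v^2\\
&\approx5.98+99.83\,v+59.98\,v^2 .
\end{align*}
Consequently, as $t\to\infty$ with $J^2t\to0$,
\begin{equation}\label{parab}
\frac{g_x+g_y}{\varepsilon^2}\longrightarrow C(V)=\frac{9\,W(v)}{32\,(8+15v)^2}>0 .
\end{equation}

(c) For every $J\neq0$ and every $V$, we have $g_x+g_y>0$ at all sufficiently small $t>0$. The equality $g_x=-g_y$ holds for at most finitely many $t$ in any bounded interval.
\end{theorem}

\begin{proof}[Proof of (a)]
Exchanging the axes reverses $J$. Thus $g_y(J)=g_x(-J)$, and $G(0)$ is even in $J$. The first-order terms of (\ref{lin}) and (\ref{sinh}) are both odd in $J$, so they cancel in $g_x+g_y$. Lemma~\ref{exp} bounds the rest.
\end{proof}

\begin{proof}[Proof of (b)]
The function $T=G(e_x)+G(e_y)$ is even in $J$. If $T_2(t)$ is its coefficient of $J^2$, then
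\[
g_x+g_y=J^2T_2/t+O(J^4t^2).
\]
We must find $R=\lim_{t\to\infty}T_2/t^2$.

Let $A$ be the operator that sums over the four neighbors. By (\ref{eom}), $dT/dt=\av{b_0(A\tilde h)_0}$. Represent each bond by a vector $d$ equal to $+1$ at one end and $-1$ at the other. Put $\chi_d=1$ for bonds along $x$ and $\chi_d=-1$ for bonds along $y$. By (\ref{lin}), $b=Jb^{(1)}+O(J^2)$ with
\[
b^{(1)}=\frac12\sum_d\chi_d\,\sgn(d\cdot h)\,Md+(\text{tie terms}).
\]
The tie terms are bounded and vanish unless two nearby heights are equal.

The $J^2$ term of $b$ is bounded, so it contributes only $O(\sqrt t)$ to $dT_2/dt$. What remains is the first-order response of the local function $Y=b^{(1)}_0(A\tilde h)_0$. By (\ref{gir}) and (\ref{ibp}), this response is
\[
\sum_r\int_0^td\tau\,\Big\langle Y(h(t))\;b^{(1)}_r(h(\tau))\;\frac{\tilde h_r(t)-\tilde h_r(\tau)}{t-\tau}\Big\rangle_0 .
\]
Only the finitely many sites on which $Y$ depends contribute. Put $\tau=\xi^2t$. The Cauchy--Schwarz inequality bounds the average by a constant times $(1-\xi^2)^{-1/2}$. By the central limit theorem and dominated convergence, the response divided by $t$ tends to the same expression for independent standard Brownian motions $u_r$. The tie terms vanish in this limit.

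By translation invariance we may sum $Y$ by parts, and bonds along $x$ and $y$ then contribute equally. So $Y$ may be replaced by $(\ell\cdot u)\sgn(d\cdot u)$, where $d$ is a fixed bond along $x$ and $\ell=AMd$. Gaussian integration by parts gives
\begin{equation}\label{R}
2R=\frac12\sum_{d'}\chi_{d'}\int_0^12\xi\,d\xi\,\big\langle\sgn\big(d'\cdot u(\xi^2)\big)\;Md'\cdot\nabla Y(u(1))\big\rangle,
\end{equation}
where $\nabla Y=\ell\,\sgn(d\cdot u)+2d\,(\ell\cdot u)\,\delta(d\cdot u)$.

Put $\gamma=d\cdot d'/2$. The variables $X'=d'\cdot u(\xi^2)$ and $X=d\cdot u(1)$ have correlation coefficient $\gamma\xi$. Hence
\[
\av{\sgn X'\sgn X}=\frac2\pi\arcsin\gamma\xi .
\]
The density of $X$ at zero is $1/\sqrt{4\pi}$. Given $X=0$, the variable $X'$ has variance $2\xi^2(1-\gamma^2\xi^2)$ and covariance $\xi^2(\ell\cdot d'-\gamma\,\ell\cdot d)$ with $\ell\cdot u(1)$. Hence
\[
\av{\sgn X'\;2\delta(X)\,\ell\cdot u(1)}=\frac{\xi\,(\ell\cdot d'-\gamma\,\ell\cdot d)}{\pi\sqrt{1-\gamma^2\xi^2}} .
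\]
Equation (\ref{R}) becomes
\begin{multline}\label{sum}
2\pi R=\sum_{d'}\chi_{d'}\big[2H_1(\gamma)\;d\cdot AM^2d'\\
+H_2(\gamma)\,(d\cdot Md')\,(d\cdot AMd'-\gamma\,d\cdot AMd)\big],
\end{multline}
where $H_1(\gamma)=\int_0^1\xi\arcsin(\gamma\xi)\,d\xi$ and $H_2(\gamma)=\int_0^1\xi^2(1-\gamma^2\xi^2)^{-1/2}d\xi$.

Orient the bonds so that $\gamma\ge0$. Then $\gamma=1$ for $d'=d$. For the two collinear and four perpendicular bonds touching $d$ we have $\gamma=1/2$, and for all others $\gamma=0$. The integrals needed are
\[
H_1(1)=\frac\pi8,\quad H_1(\tfrac12)=\frac{\sqrt3}4-\frac\pi{12},\quad H_1(0)=0,\quad
H_2(\tfrac12)=\frac{2\pi}3-\sqrt3,\quad H_2(0)=\frac13 .
\]

Write $M=\mu m$, with $\mu=v/(1+4v)^2$ and $m=8+16v-2A-vA^2$. For a polynomial $N$ in $A$ with kernel $N_{ij}$, the product $d\cdot Nd'$ equals $2(N_{00}-N_{10})$ for the same bond. It equals $N_{00}-2N_{10}+N_{20}$ for a collinear neighbor and $N_{00}-2N_{10}+N_{11}$ for a perpendicular one. Counting lattice walks gives
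\[
A_{10}=1,\qquad (A^3)_{10}=9,\qquad (A^5)_{10}=100 .
\]
The entries $00$, $20$, $11$ are $4,1,2$ for $A^2$ and $36,16,24$ for $A^4$. We obtain the following values of $d\cdot Nd'$:
\[
\begin{array}{c|ccc}
 & N=m & N=Am & N=Am^2\\ \hline
\text{same} & 20+24v & -32-14v & -456-448v-136v^2\\
\text{collinear} & 12+11v & -26-14v & -360-336v-136v^2\\
\text{perpendicular} & 12+10v & -28-14v & -392-368v-136v^2
\end{array}
\]

Parseval's identity, with $N=Am^2$, gives the sum over all bonds:
\[
\sum_{d'}\chi_{d'}(d\cdot md')(d\cdot Amd')=2(N_{00}+N_{20}-2N_{11})=-64-96v .
\]
Removing the seven bonds with $\gamma\neq0$ leaves $-144+68v+84v^2$. Thus (\ref{sum}) reads
\begin{align*}
\frac{2\pi R}{\mu^2}={}&-\frac\pi4(456+448v+136v^2)+\Big(\frac{\sqrt3}2-\frac\pi6\Big)(848+800v+272v^2)\\
&+\Big(\frac{2\pi}3-\sqrt3\Big)(336+428v+126v^2)+\frac13(-144+68v+84v^2).
\end{align*}
The right side is $W(v)$, which proves (\ref{second}). By (\ref{eps}), $\varepsilon^2\sim16\mu^2(8+15v)^2J^2t/(9\pi)$, and (\ref{parab}) follows.
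\end{proof}

\begin{proof}[Proof of (c)]
Let $c_r^*$ be the rates when a single atom lies at the origin. For small $t$,
\[
G(e_a)=(c^*_{e_a}-1)t^2+O(t^3),\qquad G(0)=t+O(t^2).
\]
Put $\lambda=e^{-J}$ and $\Delta=\lambda+\lambda^{-1}-2>0$. Equation (\ref{rate}) gives
\[
c^*_{e_x}=\lambda\Big[\frac v{\kappa+2v\Delta}+\frac{2v}{\kappa+v\Delta}+\frac1{\lambda+4v}+\frac v{1+3v+v\lambda}\Big],
\]
and $c^*_{e_y}$ is the same with $\lambda$ replaced by $1/\lambda$. Adding the two,
\begin{multline*}
c^*_{e_x}+c^*_{e_y}-2=\frac{v\Delta}\kappa\Big[\frac1{\kappa+2v\Delta}+\frac{2(1+2v)}{\kappa+v\Delta}\\
+\frac{4(4v-1)}{\kappa^2+4v\Delta}+\frac{(1+2v)(1+3v)}{\kappa^2+v(1+3v)\Delta}\Big].
\end{multline*}
Only the third numerator can be negative, and the third denominator is the largest. The bracket is therefore at least $(25v+6v^2)/(\kappa^2+4v\Delta)>0$. This proves positivity at small $t$.

It remains to show that $T$ is real-analytic on $[0,\infty)$. Let $\mathcal L=\sum_rc_r\partial_r$ be the generator, where $\partial_r$ is the forward difference in $h_r$. Use the norm $\sup_h|F|/(1+h_0+h_{e_a})^2$. Each operator $c_r\partial_r$ multiplies this norm by at most 25, and adds at most 25 sites to those on which $F$ depends. Hence $\mathcal L^n(h_0h_{e_a})$ has norm at most $625^nn!$.

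Since $c_r\le5$, the heights have moments that are bounded on bounded time intervals. The time derivatives $\av{\mathcal L^n(h_0h_{e_a})}$ therefore satisfy the factorial bounds that imply analyticity. As $T$ is not identically zero, its zeros have no finite accumulation point.
\end{proof}

The constant in (\ref{parab}) is $0.088$ for $V=0$ and tends to $0.026$ as $V\to\infty$. In this regime the attractive direction is slightly more correlated than the repulsive direction is anticorrelated.

\subsection{Dependence on coverage}

By (\ref{eps}), the ellipticity at weak binding grows as $\sqrt t$ for $1\ll t\ll U^{-2}$. Saturation lies beyond the reach of the expansion. We can prove it by another method in the asymmetric repulsive case.

\begin{theorem}\label{freeze}
Let $J_x=J>0$ and $J_y=0$. Suppose that $V=0$ and $J$ is arbitrary, or that $V$ is arbitrary and $J<J_0(V)$, where $J_0(V)>0$ does not depend on $L$. Then almost surely each height difference along $x$ eventually keeps a fixed nonzero sign, and $h_r/t$ converges. Moreover $\sigma/t$ has a positive limit, and $g_x$, $g_y$ and $\varepsilon$ converge as $t\to\infty$.
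\end{theorem}

Call a column a \emph{peak} if it is strictly above both of its neighbors along $x$, and a \emph{valley} if it is strictly below both. We use Ezanno's idea that such columns can become permanent \cite{ez}. The new difficulty is that the rates (\ref{rate}) also depend on the surrounding rows. The next lemma holds whatever those rows look like.

\begin{lemma}\label{trap}
Under the assumptions of Theorem~\ref{freeze} there is $\delta>0$ with the following property. The rate of a peak exceeds the rates of both its neighbors along $x$ by at least $\delta$, and the rate of a valley is below both by at least $\delta$.
\end{lemma}

\begin{proof}
There are finitely many local patterns, so strict inequalities suffice. Write $n=n_x$, label the sites of one row by $j$, and let the peak or valley be at $j=0$. By reflection we need only compare it with $j=1$.

\emph{The case $V=0$.} Let $Z_j^\pm$ denote $Z$ at the sites $(j,\pm1)$ of the two adjacent rows. Then
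\begin{equation}\label{diff}
c_0-c_1=(w_0-w_1)\Big(\frac1{Z_0}+\frac1{Z_1}\Big)+\Big(\frac{w_0}{Z_{-1}}-\frac{w_1}{Z_2}\Big)+\sum_\pm\Big(\frac{w_0}{Z_0^\pm}-\frac{w_1}{Z_1^\pm}\Big).
\end{equation}
With the other weights fixed, this decreases in $w_1$. Each bond adds to $n$ at no more than one of its ends. So in any row, two consecutive values of $n$ sum to at most 3, and three sum to at most 4.

For a peak, let $\lambda=e^{-J}$. The weights lie in $\{1,\lambda,\lambda^2\}$, with $w_0=1$ and $w_{\pm1}\le\lambda$. The worst case is $w_1=\lambda$. Two consecutive weights sum to at least $\lambda+\lambda^2$, and three to at least $2\lambda+\lambda^2$. Therefore
\begin{gather*}
Z_0\le3+2\lambda,\qquad Z_{\pm1}\le4+\lambda,\qquad Z_0^\pm\le5,\\
Z_2\ge\lambda(2+3\lambda),\qquad Z_1^\pm\ge\lambda(3+2\lambda).
\end{gather*}
Substitution in (\ref{diff}) gives
\[
c_0-c_1\ge(1-\lambda)\Big[\frac1{5(3+2\lambda)}+\frac{3\lambda}{(4+\lambda)(2+3\lambda)}\Big]>0 .
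\]

For a valley, let $\Lambda=e^J$ and rescale the weights to $\{1,\Lambda,\Lambda^2\}$. Now $w_0=1$ and $w_{\pm1}\ge\Lambda$, and the worst case is $w_1=\Lambda$. We have
\[
Z_0+Z_1\le2+2\Lambda+5\Lambda^2+w_{-1},\qquad Z_2,\,Z_1^\pm\le\Lambda(1+4\Lambda),\qquad Z_{-1},\,Z_0^\pm\ge3+2\Lambda .
\]
Put $B=(1+4\Lambda)(3+2\Lambda)$. Each of the last three brackets in (\ref{diff}) is at most $2(\Lambda-1)/B$. Using $1/Z_0+1/Z_1\ge4/(Z_0+Z_1)$, we find
\[
\frac{c_1-c_0}{\Lambda-1}\ge\frac4{2+2\Lambda+5\Lambda^2+w_{-1}}-\frac6B .
\]
The right side is positive when $3w_{-1}<22\Lambda+\Lambda^2$. This condition fails only if $w_{-1}=\Lambda^2$ and $\Lambda\ge11$. In that case $Z_{-1}\ge4+\Lambda^2\ge1+4\Lambda$, so the bracket containing $Z_{-1}$ is nonpositive and $6/B$ may be replaced by $4/B$. Positivity then follows from $B>2+2\Lambda+6\Lambda^2$.

\emph{The case of small $J$.} For either a peak or a valley, put the higher of the two compared columns at $r=(0,0)$ and the lower at $r'=(1,0)$. Let $\bar s$ be the mirror image of a site $s$ under the reflection that exchanges $r$ and $r'$. By (\ref{lin}),
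\[
\frac{\kappa^2(c_r-c_{r'})}J=(10v+12v^2)(n_{r'}-n_r)+\sum_s\omega_s(n_s-n_{\bar s})+O(J).
\]
Here $\omega_s$ equals $2v-v^2$ at $(-1,0)$, $2v-2v^2$ at $(0,\pm1)$, $2v^2$ at $(-1,\pm1)$, and $v^2$ at $(-2,0)$ and $(0,\pm2)$. These coefficients are nonnegative and sum to $6v+2v^2$.

We have $n_{r'}-n_r\ge1$ and $n_s-n_{\bar s}\ge-2$. For $s=(-1,0)$ the last bound improves to $-1$, because $n_s\ge1$ if $r$ is a peak and $n_{\bar s}\le1$ if $r'$ is a valley. The right side is thus at least $7v^2+O(J)$, which is positive for small $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freeze}]
Put $\theta=1-\delta/5$. While a column remains a peak or a valley, let $k$ be its absolute height difference from either neighbor along $x$. By Lemma~\ref{trap} and $c_r\le5$, the process $\theta^k$ is a supermartingale. Choose $k_0$ with $2\theta^{k_0}\le1/2$. A peak or valley with both differences at least $k_0$ then survives forever with probability at least $1/2$.

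Suppose that two neighbors $r,r'$ along $x$ are level. If one of them is at least as high as its outer neighbor, $k_0$ particles on it make it such a peak. Otherwise, $k_0$ particles on each neighbor of $r$ along $x$ make $r$ such a valley. All rates lie between a positive constant and 5. So the required depositions, and no others on these four columns, occur within unit time with probability at least some $p>0$.

After each tie, the bond thus has probability at least $p/2$ of never being level again one time unit later. By the strong Markov property there is almost surely a last tie. Differences change by one at a time, so the sign of the bond is constant from then on.

Each rate $c_r$ depends on finitely many such signs, so it is eventually equal to a random constant $c_r^\infty$. The martingale $h_r-\int_0^tc_r\,d\tau$ has unit jumps at bounded rate and is $o(t)$ almost surely. Hence $h_r/t\to c_r^\infty$. Since $h_r$ is dominated by a Poisson variable of mean $5t$, the moments converge too:
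\[
G(s)/t^2\longrightarrow\av{(c_0^\infty-1)(c_s^\infty-1)} .
\]
With positive probability the origin becomes a permanent peak, and then $c_0^\infty\ge c_{e_x}^\infty+\delta$. The limit of $G(0)/t^2$ is therefore positive, and the ratios $g_a$ converge.
\end{proof}

\subsection{Summary}

Firstly, antisymmetric binding gives antisymmetric correlations to leading order only. The relation is not an identity for any nonzero binding and finite barrier, and Eq.~(\ref{parab}) gives its leading correction. The sum $g_x+g_y=0.09$ at one monolayer in Table~7 of Ref.~\cite{mm2} has the sign found here for thin films.

Secondly, for weak binding and equal barriers the ellipticity is fixed by the differences $J_x-J_y$ and $S_x-S_y$. The dependence on a ratio of binding energies described in Ref.~\cite{mm2} therefore does not extend to $U^2t\ll1$.

Thirdly, under the assumptions of Theorem~\ref{freeze} the ellipticity saturates and the growth exponent is exactly one. This value of the exponent had been found numerically for strong isotropic repulsion \cite{mm1}. We have not determined the limiting value of $\varepsilon$. The limit $t\to\infty$ at fixed antisymmetric binding also remains open, and this includes the small negative values of $g_x+g_y$ tabulated for thick films.

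Experimentally, Si atoms diffuse much faster along the dimer rows of Si(001) than across them \cite{mo}. For unequal barriers and isotropic binding, with $\alpha_a=\alpha$ and $\beta_a=\beta$, Eq.~(\ref{gx}) gives
\[
\varepsilon=-\frac{2(v_x-v_y)}{\kappa^2}\big[8\beta-\alpha(v_x+v_y)\big]+O(U^2t).
\]
For weak attraction and $1\ll t\ll U^{-2}$, the model thus predicts that unequal barriers alone make the film smoother along the direction of easy diffusion. This agrees in sign with Table~4 of Ref.~\cite{mm2}.

\end{document}
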